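# An elementary proof of the Kalfagianni–Lee crosscap number bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalfagianni and Lee bounded the crosscap number of an alternating link above and below in terms of two coefficients of its Jones polynomial. We give a short, self-contained proof of both bounds and of their sharpness. A count of the edges on state circles replaces their use of augmented links and normal surfaces. The part of the Adams–Kindred theorem that we need is proved by one minimization and an innermost circle argument.

## 1. Introduction

A *spanning surface* for a link $K\subset S^3$ is a compact embedded surface with boundary $K$ and no closed components. If $K$ has $k$ components, its *crosscap number* $C(K)$ is the minimum of $2-\chi(S)-k$ over non-orientable spanning surfaces $S$. Our proof applies whether or not one requires $S$ to be connected.

Write the Jones polynomial as
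$$J_K(t)=\alpha t^n+\beta t^{n-1}+\dots+\beta' t^{s+1}+\alpha' t^s,\qquad \alpha\alpha'\ne0,$$
and put $T_K=|\beta|+|\beta'|$. We count the unknot as the $(2,1)$ torus link.

**Theorem 1** (Kalfagianni–Lee [KL, Theorem 1.1]). *Let $K$ be a non-split, prime alternating link with $k$ components that is not a $(2,p)$ torus link. Then*
$$\left\lceil \frac{T_K}{3}\right\rceil+2-k\;\le\; C(K)\;\le\; T_K+2-k.$$
*Both bounds are sharp.*

### Previous work

The proof in [KL], the only one I know of, has three parts.

1. The theorem and algorithm of Adams and Kindred [AK] give a state surface of maximal Euler characteristic among all spanning surfaces. Their key lemma [AK, Lemma 5.1] finds a crossing band in any incompressible, meridianally boundary-incompressible spanning surface, using Menasco's crossing-ball technique [Me]. Kindred later noted another derivation of this lemma within his proof of the flyping theorem [Ki2].
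2. This surface is placed in the complement of an augmented link and normalized with respect to an angled polyhedral decomposition. Its Euler characteristic is bounded in terms of the twist number, using combinatorial Gauss–Bonnet [La] and the length estimates of Futer and Purcell [FP].
3. For a diagram made twist-reduced by flypes, the twist number equals $T_K$, by Dasbach and Lin [DL].

Later work gives exact diagrammatic formulas for the crosscap numbers of alternating knots [IT, Ki1] and extends the bounds to certain Conway sums [Mc].

### What is new

The contribution of this paper is the proof.

- Part 2 is replaced by a short edge count (Lemma 5). Twist numbers, flypes and the Adams–Kindred algorithm are not needed.
- What we need from part 1 is proved from scratch (Proposition 2). We minimize a single number and use a single move to reduce it. The move reroutes a crossing arc around the surface, so no boundary compressions or secondary complexities are needed.
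- The lower bound does not use primeness, and the upper bound uses it only to exclude Hopf link summands. So the same argument covers composite alternating knots.

Several ideas are borrowed. Proposition 2 is a consequence of the main theorem of [AK], and the plan of cutting at a crossing and inducting comes from [AK] and Gabai [Ga]. The position of the surface near a crossing and the use of an innermost circle follow Menasco [Me]. Lemma 4 is the coefficient formula of [DL], whose short proof we include. The state in Lemma 6 adapts the one used in [KL].

The proof of the inequalities assumes only Kauffman's state sum [Ka] and basic PL topology: general position, isotopy extension, and the fact that properly embedded discs in a 3-ball with the same boundary are ambient isotopic rel the boundary sphere.

## 2. From surfaces to states

Let $P\subset S^3$ be the horizontal plane together with $\infty$, and let $B$ be the closed ball above it. Diagrams lie in $P$. An *edge* of a diagram is an arc between consecutive crossings, so a diagram with $c$ crossings has $2c$ edges. The diagram is *alternating* if every edge is an understrand at one end and an overstrand at the other. Either smoothing of a crossing joins under-ends to over-ends, and so preserves this property.

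A *state* $\sigma$ is a choice of smoothing at every crossing. Let $|\sigma|$ be the number of resulting *state circles*. Cap these circles with disjoint discs below $P$ and add a half-twisted band at each crossing. This gives the *state surface*, a spanning surface of Euler characteristic $|\sigma|-c$.

**Proposition 2.** *Let $D$ be an alternating diagram of $K$ with $c$ crossings, not necessarily connected or reduced. For every spanning surface $S$ there is a state $\sigma$ such that:*

*(i) $\chi(S)\le|\sigma|-c$;*

*(ii) if equality holds, then every orientation of $D$ respected by all the smoothings of $\sigma$ is the boundary orientation of an orientation of $S$.*

Part (ii) is used only to show that the upper bound in Theorem 1 is sharp.

### Three definitions

**Crossing arcs.** At each crossing $x$, choose a short segment of the understrand centred at $x$, called the *gap*. Let $E_x$ be the vertical half-disc hanging below the gap. We realize $K$ by replacing each gap with the semicircle in $\partial E_x$. Thus $K$ misses the interior of $B$. The *crossing arc* $v_x$ is the vertical radius of $E_x$. It joins the overstrand to the understrand.

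**Descendants.** A *descendant* of a spanning surface is a surface obtained from it by a sequence of the following moves:

- an ambient isotopy preserving $K$ setwise;
- surgery along a disc disjoint from $K$ that meets the surface exactly in its boundary, followed by deletion of any closed component.

A surgery raises $\chi$ by $2$ and creates at most one closed component, which has $\chi\le2$. So the second move never lowers $\chi$. If it leaves $\chi$ unchanged, then a sphere was deleted, and the move merely replaced one interior disc of the surface by another.

**Corner bands.** Take a thin rectangle in a face of $D$ that has its two short sides on $K$ and cuts off one of the four corners at a crossing $x$. Push it slightly up into $B$, keeping its short sides fixed. We call the result a *corner band* at $x$.

If a spanning surface contains a corner band, removing the band raises $\chi$ by $1$. In the diagram of the new boundary, the cut-off corner has become a kink. Undoing the kink gives $D$ with $x$ smoothed.

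**Lemma 3.** *If $D$ is alternating and $c\ge1$, then every spanning surface has a descendant that contains a corner band.*

*Proof.* The *weight* of a surface in general position with respect to the crossing arcs is the number of points in which it meets their interiors. Let $S$ be a descendant of least weight.

**Step 1: position the surface.** Near $v_x$, the surface consists of a strip along the overstrand, a strip along the understrand, and some small discs transverse to $v_x$. Turn the first strip to point up and the second to point down, without passing through $v_x$. Then $S$ meets a thin sector of $E_x$ about $v_x$ in the point $x$ and concentric arcs. By an isotopy preserving $K$ and $v_x$, open this sector like a fan until it fills $E_x$, keeping the two strips pointing up and down.

The weight has not changed, and now *every radius of $E_x$ meets $S$ in the same number of points.*

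Elsewhere, put $S$ in general position with respect to $P$. Along the part of $K$ in $P$, the surface leaves $K$ upward or downward, except at finitely many *switch points*. At a switch point it rolls from one side of $P$ to the other, and an arc of $S\cap P$ leaves $K$ into a face.

Let $F$ be the closure of $S\cap\operatorname{int}B$. It is properly embedded in $B$. Its boundary $\Gamma$ is a disjoint union of circles, made up of $(\operatorname{int}S)\cap P$ and the parts of $K\cap P$ from which $S$ leaves upward.

Finally, surger $S$ along its circles of intersection with a sphere just above $P$, innermost first, deleting closed components. This does not raise the weight, and afterwards *every component of $F$ is a disc.*

**Step 2: take an innermost circle.** Call a point of $\Gamma$ *marked* if it lies in a gap. Every crossing is marked, the ends of the gaps are not, and $\Gamma$ crosses the gap at each marked point.

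Among the circles of $\Gamma$ containing marked points, choose an innermost one, $\gamma$. It bounds a disc $X\subset P$ with no marked point in its interior. After an isotopy of $B$ fixing $P$, the disc of $F$ bounded by $\gamma$ is a low *dome* over $X$, that is, a copy of $X$ with its interior pushed slightly up. Other discs of $F$ may lie under the dome. They play no role.

Start at a marked point of $\gamma$, follow the gap into $X$, and continue along the edge $e$ of $D$ so entered. Both ends of $e$ are marked, so we return to $\gamma$ without leaving $e$. This gives a segment $\delta\subset e$ with its endpoints on $\gamma$ and its interior in $\operatorname{int}X$.

Direct $e$ away from its under-end, at the crossing $x$. It begins with a half-gap $h$. Because $D$ is alternating, the rest of $e$ lies in $K$. Write $\delta=[a,b]$, with $a$ before $b$. Our starting point was in $h$, so $a\in h$. Either $b\in h$ too, or $b$ is a switch point at which $\gamma$ begins to run forward along $e$.

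**Step 3: reroute the crossing arc.** We claim that $a=x$ and $b\notin h$.

Define an arc $v'$ as follows. Travel along $e$ from $x$ to the end of $h$, or to $b$ if $b\notin h$. But instead of running along $\delta$ under the dome, pass just over the dome.

The arc $v_x$ is isotopic to $v'$. First swing it through $E_x$ to $h$. If $b\notin h$, slide its endpoint along $K$ to $b$, keeping the added part of the arc just above $P$. Then lift the part along $\delta$ into $B$. Throughout, the ends stay on $K$, the interior misses $K$, and the arc misses the other crossing arcs. Hence some ambient isotopy preserving $K$ and fixing the other crossing arcs carries $v'$ to $v_x$.

The interior of $v'$ meets $S$ only at the marked points of $\operatorname{int}h$ outside $[a,b]$. If $a$ or $b$ lay in $\operatorname{int}h$, then $v'$ would meet $S$ fewer times than $h$ does, and therefore fewer times than $v_x$ does. The ambient isotopy would then carry $S$ to a descendant of smaller weight. This proves the claim.

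**Step 4: find the band.** Now $\delta$ runs from $x$ to a switch point $b$. Near $x$, the circle $\gamma$ is the overstrand. At $b$, one branch of $\gamma$ continues forward along $e$, and the other enters a face, say on the left of $e$. Seen from above:

```
  γ ║                     ║ γ
    ║          X          ║
    x ──────── δ ──────── b ══════════  γ (along e)
    ║                          ▒
    ║▒▒▒▒▒▒▒▒▒ R ▒▒▒▒▒▒▒▒▒▒▒▒▒▒▒
  γ ║          X
```

So $X$ contains a strip along the right side of $e$, from the overstrand at $x$ to a little beyond $b$. This strip contains a rectangle $R$ that cuts off a corner at $x$ and has its short sides on $\gamma\cap K$. The part of the dome above $R$ is a corner band. ∎

*Proof of Proposition 2.* We induct on $c$. If $c=0$, then $|\sigma|$ is the number of components of $K$. The surface $S$ has at most $|\sigma|$ components, each with $\chi\le1$. Equality in (i) forces all of them to be discs, which gives (ii).

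Suppose $c\ge1$. By Lemma 3, some descendant $S_1$ of $S$ contains a corner band. Removing the band gives a spanning surface $S'$ for the link of an alternating diagram $D'$, obtained by smoothing one crossing of $D$. Induction gives a state $\sigma$ of $D'$, which we also regard as a state of $D$. Then
$$\chi(S)\le\chi(S_1)=\chi(S')-1\le|\sigma|-(c-1)-1=|\sigma|-c.$$

Suppose equality holds and $\sigma$ respects an orientation of $D$. This orientation induces one of $D'$, which by induction is the boundary orientation of $S'$. The two long sides of the band then run in opposite directions, so the orientation of $S'$ extends over the band to $S_1$, and induces the given orientation of $K$. Since $\chi(S_1)=\chi(S)$, these two surfaces differ only by isotopies and disc replacements. This proves (ii). ∎

## 3. Counting state circles

In this section $D$ is a connected alternating diagram of $K$ with $c\ge1$ crossings. We assume it is *reduced*: no face occupies two opposite corners of a crossing. In particular, no edge has both ends at one crossing.

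Colour the faces black and white. The *Tait graph* $G$ has a vertex in each black face and an edge through each crossing. Its planar dual $G^*$ is defined in the same way from the white faces. Both graphs are connected and have no loops. Their numbers of vertices satisfy $v+v^*=c+2$.

Two edges of a graph are *parallel* if they have the same endpoints. Put
$$q=c-\#\{\text{parallel classes in }G\},\qquad q^*=c-\#\{\text{parallel classes in }G^*\}.$$
Thus a class of $m$ edges in $G$ contributes $m-1$ to $q$.

For a state $\sigma$, let $H$ be the set of crossings at which the smoothing joins the two black corners. Let $H^*$ be the complementary set. Regard $H$ and $H^*$ as spanning subgraphs of $G$ and $G^*$, with $|H|$ and $|H^*|$ edges. The state circles are the boundary of a planar regular neighbourhood of $H$. In terms of Betti numbers,
$$|\sigma|=b_0(H)+b_1(H)=v-|H|+2b_1(H)=2b_0(H)-v+|H|.\tag{1}$$
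The same holds for $H^*$, with $v^*$ in place of $v$. Averaging the two formulas gives
$$|\sigma|=1+b_1(H)+b_1(H^*).\tag{2}$$

**Lemma 4** (Dasbach–Lin). $T_K=c-q-q^*$.

*Proof.* Up to sign and a power of $t=A^{-4}$, the Jones polynomial is the Kauffman bracket [Ka]. Since $D$ is connected and alternating, we can choose the colours so that every $A$-smoothing joins white corners. The bracket is then
$$\langle D\rangle=\sum_H A^{c-2|H|}(-A^2-A^{-2})^{|\sigma|-1}.$$
By (1), the summand for $H$ has leading term
$$(-1)^{v-1+|H|}A^{\,c-2v-2+4b_0(H)}.$$
Only $H=\emptyset$ has $b_0(H)=v$, so the top degree of $\langle D\rangle$ is $M=c+2v-2$.

The empty set contributes $(-1)^{v-1}(v-1)$ to the coefficient of $A^{M-4}$. The other contributions come from the sets with $b_0(H)=v-1$, which are the nonempty subsets of a single parallel class. Each of the $c-q$ classes contributes $-(-1)^{v-1}$ in total. As $G$ is connected, $c-q\ge v-1$, so this coefficient has absolute value $c-q-v+1$.

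By symmetry, the bottom degree is $-(c+2v^*-2)$ and the next coefficient has absolute value $c-q^*-v^*+1$. Add the two values and use $v+v^*=c+2$. ∎

**Lemma 5.** *If $K$ is not a $(2,p)$ torus link, then every state satisfies $c-|\sigma|\ge T_K/3$.*

*Proof.* First, $D$ has at most $q+q^*$ bigon faces. Indeed, a white bigon is a face of $G$ bounded by two parallel edges. A class of $m\ge2$ parallel edges cuts the sphere into $m$ discs. If all of these were faces, the class would be all of $G$, and $K$ would be a $(2,\pm m)$ torus link. So the class gives at most $m-1$ bigons. The same argument applies to $G^*$.

Next, no state circle consists of one edge of $D$, and a state circle with two edges bounds a bigon face. To see the latter, note that its edges join distinct crossings $x,y$ and form a corner at each. If these two corners lay on opposite sides of the circle, the face containing the corner at $y$ would run along both edges and occupy two opposite corners at $x$. So they lie on the same side, and that side is a bigon face.

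Thus every state circle has at least three edges, apart from at most $q+q^*$ circles with two. Each of the $2c$ edges lies on exactly one circle. By Lemma 4,
$$2c\;\ge\;3|\sigma|-(q+q^*)\;=\;3|\sigma|-c+T_K.$$
This is the required inequality. ∎

**Lemma 6.** *If $K$ is not the Hopf link and has no Hopf link as a connected summand, then some state satisfies $c-|\sigma|\le T_K-1$.*

*Proof.* Suppose a crossing $x$ is parallel to $y\ne x$ in $G$ and to $z\ne x$ in $G^*$. These two 2-cycles are simple closed curves crossing at $x$. They must cross again, so $y=z$. They then cut the sphere into four discs, each containing a two-ended tangle joining $x$ to $y$. Thus $D$ is the Hopf diagram with a possibly trivial connected summand inserted in each edge, contrary to hypothesis.

Let $H$ consist of all crossings that are parallel in $G$ to some other crossing. By the previous paragraph, $H^*$ contains all crossings that are parallel in $G^*$ to some other crossing. Hence $b_1(H)\ge q$ and $b_1(H^*)\ge q^*$. By (2) and Lemma 4, $|\sigma|\ge1+q+q^*=1+c-T_K$. ∎

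### Proof of the inequalities in Theorem 1

Take an alternating diagram $D$ of $K$ with the fewest crossings. It is connected because $K$ is non-split. It is reduced because untwisting a nugatory crossing leaves an alternating diagram.

By Proposition 2 and Lemma 5, every spanning surface satisfies $-\chi(S)\ge T_K/3$. Since $\chi(S)$ is an integer,
$$C(K)\ge\lceil T_K/3\rceil+2-k.$$

The link $K$ is prime and is not the $(2,\pm2)$ torus link, so Lemma 6 applies. It gives a connected state surface with $-\chi\le T_K-1$. Take the boundary connected sum with a small Möbius band bounded by an unknot. The result is a connected non-orientable spanning surface for $K$ with $-\chi\le T_K$. Hence $C(K)\le T_K+2-k$. ∎

## 4. Sharpness

Let $m,n\ge2$ be even. Let $G$ consist of two vertices joined by $m$ parallel edges and also by a path of $n$ edges. Its dual has the same form, with $m$ and $n$ exchanged. The corresponding alternating link $K_{m,n}$ is the genus one two-bridge knot with Conway notation $m\,n$. Examples are $K_{2,2}=4_1$, $K_{4,4}=8_3$ and $K_{6,4}=10_3$.

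These knots are prime, since they have genus one. Here $c=m+n$, $q=m-1$ and $q^*=n-1$, so $T_K=2$. They are therefore not $(2,p)$ torus knots, which have $T_K\le1$ by Lemma 4. The inequalities of Theorem 1 read
$$2\le C(K_{m,n})\le3.$$

**The lower bound is attained when $m=2$.** The black checkerboard surface has spine $G$, so its Euler characteristic is $(n+1)-(n+2)=-1$. It is non-orientable because $G$ has a cycle of odd length $n+1$. Thus $C(K_{2,n})=2$.

**The upper bound is attained when $m,n\ge4$.** Given a state, suppose $H$ contains $i$ of the $m$ parallel edges of $G$, and $H^*$ contains $j$ of the $n$ parallel edges of $G^*$. Formula (2) gives
$$|\sigma|=\begin{cases}i+j-1&\text{if } i,j\ge1,\\ i+j+1&\text{if } i=0\text{ or }j=0.\end{cases}$$
So $|\sigma|-c\le-1$, with equality only for the state with $(i,j)=(m,n)$.

The surface of that state is a disc with two bands carrying $m$ and $n$ half-twists. It is the usual genus one Seifert surface, so the state respects an orientation of the diagram. By Proposition 2, every spanning surface has $\chi\le-1$, and every one with $\chi=-1$ is orientable. Thus $C(K_{m,n})=3$.

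The degrees found in Lemma 4 show that the Jones polynomial of $K_{m,n}$ has span $m+n$. Each bound is therefore attained by infinitely many knots. This completes the proof of Theorem 1. ∎

**Remark.** The lower bound is also attained for arbitrarily large $T_K$. Let $G$ be the graph of a prism over an $r$-gon, with $r\ge3$ odd. The corresponding reduced alternating diagram is connected and prime, so its link is non-split and prime by [Me]. Neither $G$ nor $G^*$ has parallel edges, so $T_K=c=3r$. The black checkerboard surface is non-orientable and has $-\chi=r=T_K/3$.
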